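\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}

\begin{document}

\title[Exponentially small eigenvalues of the Kodaira Laplacian]{Exponentially small eigenvalues of the Kodaira Laplacian on compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


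\begin{abstract}
In this paper, we count the eigenvalues below $e^{-kt}$ of the Kodaira Laplacian on the $k$-th power of a Hermitian line bundle. In dimension one, Hitrik, Sj\"ostrand and Vogel expressed their Weyl law through a double obstacle problem. We prove that the plurisubharmonic version of this problem bounds the count from both sides in every dimension, and that the one-dimensional law fails on every compact complex manifold of dimension at least two. As an application, we find the exact Weyl law for all invariant metrics on toric manifolds, where a mountain pass height replaces the obstacle problem.
\end{abstract}

\maketitle

\section{Introduction}

Demailly's holomorphic Morse inequalities rest on a Weyl law for the low-lying spectrum of the Kodaira Laplacian. Let $(X,\omega)$ be a compact Hermitian manifold of dimension $n$ and $(L,h)$ a holomorphic line bundle with a smooth Hermitian metric. Write $\theta=c_1(L,h)$, and let $X(q)$ be the open set where $\theta$ is nondegenerate with exactly $q$ negative eigenvalues. Let $\Box_k=\dbar^*\dbar$ act on sections of $L^k$. Down to polynomial scales, its spectrum is described by the following theorem.

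\begin{theorem}[\cite{Dem85,Ber04,HM14}]\label{thm:classical}
For every $N\geq 2n+1$, the number of eigenvalues of $\Box_k$ in $[0,k^{-N}]$ is
\[
\frac{k^n}{n!}\int_{X(0)}\theta^n+o(k^n).
\]
\end{theorem}

When $\theta$ is not semipositive, this number can exceed $h^0(X,L^k)$ by a quantity of order $k^n$. The excess is a tunneling effect, and one has to look at exponential scales to resolve it. For $t>0$, let $N_k(t)$ be the number of eigenvalues of $\Box_k$ in $[0,e^{-kt}]$, counted with multiplicity, and put
\[
\underline N(t)=\liminf_{k\to\infty}\frac{n!}{k^n}N_k(t),\qquad
\overline N(t)=\limsup_{k\to\infty}\frac{n!}{k^n}N_k(t).
\]
Let $v_t$ be the largest function $v:X\to[0,t]$ which is $\theta$-plurisubharmonic where it is positive (see Definition~\ref{def:admissible}). This is the Perron envelope of a double obstacle problem with obstacles $0$ and $t$. Set
\[
D_t=\{v_t=t\},\qquad S_t=\overline{\{v_t>0\}}.
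\]
After a model case treated by Sj\"ostrand and Vogel \cite{SV24}, Hitrik, Sj\"ostrand and Vogel found the Weyl law in dimension one. In our notation, and on an elliptic curve, it reads as follows.

\begin{theorem}[\cite{HSV25}]\label{thm:HSV}
Let $X=\CC/(\ZZ+i\ZZ)$ and let $L$ be the trivial bundle with the metric $e^{-\varphi}$. Assume that $d\Delta\varphi\neq0$ along $\{\Delta\varphi=0\}$. Then
\[
\underline N(t)=\overline N(t)=\int_{D_t}\theta\quad\text{for } 0<t<\max\varphi-\min\varphi.
\]
\end{theorem}

For holomorphic sections, which correspond to $t=\infty$, Berman \cite{Ber09} proved a formula of the same shape on projective manifolds of any dimension: their number is governed by the integral of $\theta^n$ over the contact set of a plurisubharmonic envelope. These two results raise the problem of deciding whether $\int_{D_t}\theta^n$ gives the Weyl law at the scale $e^{-kt}$ when $n\geq2$. To our knowledge, neither inequality was known. The next two theorems settle this problem: one inequality always holds, and the other is false.

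\begin{theorem}\label{thm:bounds}
Let $(L,h)$ be a Hermitian line bundle on a compact Hermitian manifold $X$ of dimension $n$. Then for every $t>0$,
\[
\int_{S_t\cap(X(0)\cup X(1))}\theta^n\;\leq\;\underline N(t)\;\leq\;\overline N(t)\;\leq\;\int_{D_t}\theta^n.
\]
\end{theorem}

No positivity of $L$, no K\"ahler metric and no nondegeneracy of $\theta$ is assumed. Theorem~\ref{thm:bounds} sharpens both the lower bound $\int_{X(0)\cup X(1)}\theta^n$ given by the strong Morse inequality \cite{Dem85} and the upper bound $\int_{X(0)}\theta^n$ given by Theorem~\ref{thm:classical}.

\begin{theorem}\label{thm:failure}
Let $L$ be any holomorphic line bundle on any compact Hermitian manifold of dimension $n\geq2$. Given $0<t_0<t_1$ and $M>0$, there is a smooth Hermitian metric on $L$ such that
\[
\overline N(t)\leq\int_{D_t}\theta^n-M\quad\text{for every } t\in[t_0,t_1].
\]
\end{theorem}

The failure is a Hartogs phenomenon. Bremermann \cite{Bre56} used tubes over nonconvex domains to show that a plurisubharmonic function need not be generated by holomorphic functions. We show that the same obstruction applies to sections which are only holomorphic up to an exponentially small error.

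Finally, as an application of the estimate behind Theorem~\ref{thm:failure}, we determine the correct law on toric manifolds. For a smooth function $f$ on an open set $\Omega\subset\RR^n$ and $a\in\Omega$, put
\begin{equation}\label{eq:beta}
f_a(x)=f(x)-f(a)-\nabla f(a)\cdot(x-a),\qquad
\beta(a)=\inf_\gamma\,\max_\gamma f_a.
\end{equation}
Here $\gamma$ runs over the piecewise smooth paths in $\Omega$ from $a$ to $\{f_a<0\}$, and $\inf\emptyset=+\infty$. Thus $\beta(a)$ is the height one must climb above the tangent plane at $a$ in order to get below it.

\begin{theorem}\label{thm:toric}
Let $X$ be a compact toric manifold of dimension $n$ and $L$ an equivariant line bundle. Let $h$ be a smooth metric invariant under the compact torus, with weight $f(\log|z_1|^2,\ldots,\log|z_n|^2)$ in an invariant frame over $(\CC^*)^n$. Then for every $t>0$,
\[
\lim_{k\to\infty}k^{-n}N_k(t)=\int_{\{\beta\geq t\}}\det D^2f\,dx.
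\]
\end{theorem}

For metrics without symmetry in dimension $n\geq2$ we obtain only the bounds of Theorem~\ref{thm:bounds}, and no exact formula. The use of Fourier modes in dimension one goes back to \cite{SV24}, and mountain pass heights are familiar from the Arrhenius law for Witten Laplacians \cite{HKN04,LNV24}. See \cite{Fin25} for the related problem of exponentially small eigenvalues of Toeplitz operators.

Section~\ref{sec:prelim} collects the spectral estimates that we use and the elementary properties of $v_t$. Theorems~\ref{thm:bounds} and~\ref{thm:failure} are proved in Section~\ref{sec:proofs}. Section~\ref{sec:applications} contains the proof of Theorem~\ref{thm:toric} and a discussion of sharpness.

\section{Preliminaries}\label{sec:prelim}

We write $dd^c=\frac{i}{2\pi}\partial\dbar$ and $dV=\omega^n/n!$. The weight $\varphi$ of $h$ in a local holomorphic frame $e$ is defined by $|e|_h^2=e^{-\varphi}$, so that $\theta=dd^c\varphi$. The letters $c$ and $C$ denote positive constants independent of $k$, which may change from line to line.

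\subsection{Low-energy forms}

For an interval $I$, let $E_k^q(I)$ be the span of the $L^k$-valued $(0,q)$-eigenforms of the Kodaira Laplacian with eigenvalue in $I$. Then $\dbar E^0_k(I)\subset E^1_k(I)$. For a finite-dimensional space $F$ of smooth forms with an orthonormal basis $(\eta_j)$, put $B_F=\sum_j|\eta_j|^2$. We have $\int_XB_F\,dV=\dim F$, and $B_F\leq B_{F'}$ if $F\subset F'$. If $F\neq0$ consists of sections, then
\[
B_F(x)=\max\{|s(x)|^2: s\in F,\ \|s\|=1\}.
\]
We write $B_{k,t}$ for the function attached to $E_k^0([0,e^{-kt}])$.

The following local form of Demailly's Weyl law is due to Berman.

\begin{theorem}[{\cite{Dem85}, \cite[Section~5]{Ber04}}]\label{thm:local}
There is a sequence $\lambda_k\geq1$ with $\lambda_k=o(k)$ such that the spaces $H_k^q=E_k^q([0,\lambda_k])$, $q=0,1$, satisfy $B_{H^q_k}\leq Ck^n$ and
\[
\frac{n!}{k^n}B_{H_k^q}\,dV\longrightarrow(-1)^q\mathbf 1_{X(q)}\theta^n\quad\text{in } L^1(X).
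\]
\end{theorem}

We fix such a sequence. The elliptic estimates for the Kodaira Laplacian hold with constants polynomial in $k$ (see \cite[Lemma~1.6.2]{MM07}). By the Sobolev embedding theorem, there is therefore an integer $m$ such that for $k\geq2$,
\begin{equation}\label{eq:elliptic}
\sup_X\,(|\eta|+|\nabla\eta|)\leq k^m\|\eta\|\quad\text{for } \eta\in H_k^q,\ q=0,1.
\end{equation}
Here $\nabla$ is induced by the Chern connections.

\subsection{The double obstacle problem}

Since the set where an upper semicontinuous function is positive need not be open, we use test functions.

\begin{definition}\label{def:admissible}
A \emph{test function} for $v$ at $x$ is a $C^2$ function $\phi$ near $x$ such that $v-\phi$ has a local maximum at $x$. Let $\mathcal A_t$ be the set of upper semicontinuous functions $v:X\to[0,t]$ such that
\[
(\theta+dd^c\phi)(x)\geq0
\]
whenever $v(x)>0$ and $\phi$ is a test function for $v$ at $x$. We set $v_t=\sup_{v\in\mathcal A_t}v$.
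\end{definition}

For continuous $v$, the condition says that $v$ is $\theta$-plurisubharmonic on $\{v>0\}$ in the usual sense (see \cite{EGZ11}). We recall the standard stability argument for such inequalities \cite[Section~6]{CIL92}.

\begin{lemma}\label{lem:stability}
Let $\varepsilon_j\geq0$ tend to $0$, and let $w_j:X\to[0,t+\varepsilon_j]$ be upper semicontinuous. Assume that $\theta+dd^c\phi\geq-\varepsilon_j\omega$ at $x$ whenever $w_j(x)>\varepsilon_j$ and $\phi$ is a test function for $w_j$ at $x$. Then
\[
w(x):=\limsup_{j\to\infty,\ y\to x}w_j(y)
\]
belongs to $\mathcal A_t$. (The value $y=x$ is allowed in the upper limit.)
\end{lemma}

\begin{proof}
The function $w$ is upper semicontinuous with values in $[0,t]$. Let $w(x)>0$ and let $\phi$ be a test function for $w$ at $x$. After adding $|z-x|^4$ to $\phi$, we may assume that $x$ is the only maximum point of $w-\phi$ on a closed coordinate ball around $x$. Pass to a subsequence for which there are $y_j\to x$ with $w_j(y_j)\to w(x)$, and let $x_j$ maximize $w_j-\phi$ on the ball. Every limit point $x'$ of $(x_j)$ satisfies $(w-\phi)(x')\geq(w-\phi)(x)$. Hence $x_j\to x$ and $w_j(x_j)\to w(x)>0$. For large $j$ we get $\theta+dd^c\phi\geq-\varepsilon_j\omega$ at $x_j$, and we let $j\to\infty$.
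\end{proof}

\begin{lemma}\label{lem:envelope}
The function $v_t$ belongs to $\mathcal A_t$. Moreover:
\begin{enumerate}
\item $D_t$ is compact and $\theta\geq0$ on $D_t$;
\item $X(0)\subset S_t$;
\item if $0<t'<t$, then $D_t\subset D_{t'}$ and $S_{t'}\subset S_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_t^*$ be the upper semicontinuous regularization of $v_t$. Given $x$, choose $w_j\in\mathcal A_t$ and $y_j\to x$ with $w_j(y_j)\to v_t^*(x)$. Lemma~\ref{lem:stability} yields $w\in\mathcal A_t$ with $w(x)\geq v_t^*(x)$. Since $w\leq v_t$, we have $w(x)=v_t(x)=v_t^*(x)$, and every test function for $v_t$ at $x$ is a test function for $w$. Thus $v_t\in\mathcal A_t$.

For (1), note that $D_t=\{v_t\geq t\}$ and that constants are test functions at its points. For (2), any nonnegative smooth function with compact support in $X(0)$ has a positive multiple in $\mathcal A_t$. For (3), we have $\max(v_t-t+t',0)\in\mathcal A_{t'}$ and $\mathcal A_{t'}\subset\mathcal A_t$.
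\end{proof}

\subsection{Reinhardt charts}

On $(\CC^*)^n$ write $z_j=e^{\zeta_j}$ with $\zeta_j=x_j/2+i\vartheta_j$. For $A\subset\RR^n$, let $R_A$ be the set of points with $x\in A$. A \emph{Reinhardt chart} of $(L,h)$ is an open subset of $X$ biholomorphically identified with some $R_\Omega$, together with a holomorphic frame of $L$ whose weight is a function $f(x)$ of $x$ alone. In such a chart $\theta$ has the same signature as $D^2f$, and
\begin{equation}\label{eq:realMA}
\int_{R_A}\theta^n=n!\int_A\det D^2f\,dx
\end{equation}
for Borel sets $A\subset\Omega$. Define $\beta$ on $\Omega$ by \eqref{eq:beta}. The sets $\{\beta<t\}$ are open. If $D^2f(a)$ has a negative eigenvalue, then $\beta(a)=0$.

\section{Proof of the main results}\label{sec:proofs}

Both halves of Theorem~\ref{thm:bounds} come from one observation: a nearly holomorphic section defines a weight which nearly belongs to $\mathcal A_t$. This extends the comparison between holomorphic sections and envelopes used in \cite{Ber09}.

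\begin{proposition}\label{prop:growth}
Let $s_k\in H_k^0$ satisfy $\|\dbar s_k\|\leq1$ and $\|s_k\|^2\leq e^{kt}$. Then for every nonempty compact set $K\subset X$,
\[
\limsup_{k\to\infty}\frac1k\log\max_K\,(1+|s_k|^2)\leq\max_Kv_t.
\]
\end{proposition}

\begin{proof}
Put
\[
\sigma=k^{-m}s_k,\qquad Q=1+|\sigma|^2,\qquad u_k=\frac1k\log Q.
\]
By \eqref{eq:elliptic}, we have $|\dbar\sigma|+|\nabla\dbar\sigma|\leq1$ and $0\leq u_k\leq t+k^{-1}\log2$.

We work in one of finitely many relatively compact coordinate charts covering $X$. Let $\xi$ be a constant $(1,0)$-vector of Euclidean length one, and write $\sigma'=\nabla_\xi\sigma$ and $\sigma''=\nabla_{\bar\xi}\sigma$. Then $|\sigma''|+|\nabla_\xi\sigma''|\leq C$. Since $\nabla_{\bar\xi}\sigma'=\nabla_\xi\sigma''-k\varphi_{\xi\bar\xi}\sigma$, we have
\begin{gather*}
|Q_\xi|\leq|\sigma|(|\sigma'|+|\sigma''|),\\
Q_{\xi\bar\xi}=|\sigma'|^2+|\sigma''|^2+2\operatorname{Re}\langle\nabla_\xi\sigma'',\sigma\rangle-k\varphi_{\xi\bar\xi}|\sigma|^2.
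\end{gather*}
Using $2|\sigma|\leq Q$ and completing the square in $|\sigma'|$, we obtain
\begin{align*}
(\log Q)_{\xi\bar\xi}+k\varphi_{\xi\bar\xi}\frac{|\sigma|^2}{Q}
&\geq\frac{|\sigma'|^2+|\sigma''|^2-2|\sigma'||\sigma''||\sigma|^2}{Q^2}-|\nabla_\xi\sigma''|\\
&\geq-\frac{|\sigma''|^2|\sigma|^4}{Q^2}-|\nabla_\xi\sigma''|\;\geq\;-C.
\end{align*}
In other words,
\begin{equation}\label{eq:almostpsh}
\theta+dd^cu_k\geq e^{-ku_k}\theta-\frac Ck\,\omega.
\end{equation}
For large $k$, the right-hand side is at least $-k^{-1/2}\omega$ on $\{u_k>k^{-1/2}\}$. So Lemma~\ref{lem:stability} applies with $\varepsilon_k=k^{-1/2}$, and the upper limit $u$ of the $u_k$ satisfies $u\leq v_t$. By compactness,
\[
\limsup_{k\to\infty}\max_Ku_k\leq\max_Ku\leq\max_Kv_t.
\]
Since $1+|s_k|^2\leq k^{2m}Q$, the proposition follows.
\end{proof}

As the sequence $(s_k)$ is arbitrary, the estimate is uniform over all sections satisfying the hypotheses.

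\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
We show that eigensections below the threshold $e^{-kt}$ concentrate on $D_t$, while the $\dbar$-derivatives of the remaining low-energy eigensections concentrate on $S_t$.

\medskip
\noindent\textbf{Step 1: the upper bound.}

Fix $x\in X$. Apply Proposition~\ref{prop:growth} with $K=\{x\}$ to the sections $e^{kt/2}s$, where $s\in E^0_k([0,e^{-kt}])$ has norm one. This gives
\[
\limsup_{k\to\infty}\frac1k\log B_{k,t}(x)\leq v_t(x)-t.
\]
Thus $B_{k,t}\to0$ pointwise on $X\setminus D_t$. Since $B_{k,t}\leq B_{H_k^0}\leq Ck^n$, dominated convergence shows that
\begin{equation}\label{eq:offD}
\int_{X\setminus D_t}B_{k,t}\,dV=o(k^n).
\end{equation}
On $D_t$ we use $B_{k,t}\leq B_{H_k^0}$. Theorem~\ref{thm:local} and Lemma~\ref{lem:envelope}(1) give
\[
\overline N(t)\leq\int_{D_t\cap X(0)}\theta^n=\int_{D_t}\theta^n.
\]

\medskip
\noindent\textbf{Step 2: a weighted estimate outside $S_t$.}

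Let $F_k=E_k^0((e^{-kt},\lambda_k])$ and $G_k=\dbar F_k\subset H_k^1$. The operator $\dbar$ is injective on $F_k$, so
\begin{equation}\label{eq:count}
N_k(t)=\dim H_k^0-\dim G_k.
\end{equation}
Every $\eta\in G_k$ of norm one is of the form $\dbar s$ with $s\in F_k$ and $\|s\|^2\leq e^{kt}$.

Fix $x\in X(1)\setminus S_t$. Choose coordinates and a small ball $U\Subset X(1)\setminus S_t$ around $x$ on which $\varphi_{1\bar1}\leq-2c_0<0$. Take $\chi_0,\chi_1,\chi_2\in C_c^\infty(U)$ with values in $[0,1]$, such that $\chi_0=1$ near $x$ and $\chi_{j+1}=1$ near $\supp\chi_j$. Fix $\delta>0$ so small that
\[
\psi=\varphi+\delta(1-\chi_1)
\]
satisfies $\psi_{1\bar1}\leq-c_0$ on $U$. For $g\in C_c^\infty(U)$, integration by parts with respect to Lebesgue measure gives
\begin{align*}
\int|g_{\bar1}|^2e^{-k\psi}
&=\int|g_1-k\psi_1g|^2e^{-k\psi}-k\int\psi_{1\bar1}|g|^2e^{-k\psi}\\
&\geq c_0k\int|g|^2e^{-k\psi}.
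\end{align*}
We apply this to the function representing $\chi_2s$. Note that $\psi\geq\varphi$ on $U$, that $\psi=\varphi$ on $\supp\chi_0$, and that $\psi=\varphi+\delta$ on $\supp d\chi_2$. Therefore
\[
k\int_{\supp\chi_0}|s|^2\,dV\leq C\Bigl(\|\eta\|^2+e^{-k\delta}\max_{\overline U}|s|^2\Bigr).
\]
Since $v_t=0$ on $\overline U$, Proposition~\ref{prop:growth} gives $\max_{\overline U}|s|^2\leq e^{k\delta}$ for large $k$, uniformly in $\eta$. Hence
\begin{equation}\label{eq:smalls}
\int_{\supp\chi_0}|s|^2\,dV\leq\frac Ck.
\end{equation}

\medskip
\noindent\textbf{Step 3: the lower bound.}

As $\eta\in H_k^1$, we have $\|\dbar^*(\chi_0\eta)\|\leq\lambda_k^{1/2}+C$. By \eqref{eq:smalls},
\[
\int_X\chi_0|\eta|^2\,dV=\int_X\langle s,\dbar^*(\chi_0\eta)\rangle\,dV\leq C\Bigl(\frac{\lambda_k}{k}\Bigr)^{1/2}.
\]
Let $K\subset X(1)\setminus S_t$ be compact. Covering $K$ by finitely many sets on which such a $\chi_0$ equals $1$, and summing over an orthonormal basis of $G_k$, we find
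\[
\int_KB_{G_k}\,dV\leq C\Bigl(\frac{\lambda_k}{k}\Bigr)^{1/2}\dim G_k=o(k^n).
\]
Outside $K$ we use $B_{G_k}\leq B_{H_k^1}$ and Theorem~\ref{thm:local}. Letting $K$ exhaust $X(1)\setminus S_t$, we get
\[
\limsup_{k\to\infty}\frac{n!}{k^n}\dim G_k\leq-\int_{X(1)\cap S_t}\theta^n.
\]
Together with \eqref{eq:count} and Theorem~\ref{thm:local}, this yields
\[
\underline N(t)\geq\int_{X(0)}\theta^n+\int_{X(1)\cap S_t}\theta^n.
\]
Since $X(0)\subset S_t$, this is the asserted lower bound.
\end{proof}

The functions in $\mathcal A_t$ are constrained only along holomorphic discs. In a Reinhardt chart, eigensections obey a further constraint along every real path in the base.

\begin{proposition}\label{prop:path}
In any Reinhardt chart $R_\Omega$ and for every $t>0$,
\[
\int_{R_{\{\beta<t\}}}B_{k,t}\,dV=o(k^n).
\]
\end{proposition}

\begin{proof}
Fix $a\in\Omega$ with $\beta(a)<t$. Let $s\in E_k^0([0,e^{-kt}])$ have norm one, and let $g(x,\vartheta)$ represent $s$ in the chart. All constants below are independent of $s$. By \eqref{eq:elliptic}, over any fixed compact subset of $\Omega$,
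\begin{equation}\label{eq:gbounds}
|g|\leq k^me^{kf/2},\qquad
\Bigl|\frac{\partial g}{\partial\bar\zeta_j}\Bigr|\leq Ck^me^{k(f-t)/2},\qquad
\Bigl|\frac{\partial g}{\partial\vartheta_j}\Bigr|\leq Ck^{m+1}e^{kf/2}.
\end{equation}
Write $g=\sum_{\alpha\in\ZZ^n}g_\alpha(x)z^\alpha$. Then $\partial g/\partial\bar\zeta_j=\sum_\alpha(\partial g_\alpha/\partial x_j)z^\alpha$, and $|z^\alpha|=e^{\alpha\cdot x/2}$. Taking Fourier coefficients in \eqref{eq:gbounds} gives
\[
|g_\alpha|\leq k^me^{(kf-\alpha\cdot x)/2},\qquad
|\nabla g_\alpha|\leq Ck^me^{(kf-\alpha\cdot x-kt)/2}.
\]
Put
\[
A_\alpha=|g_\alpha(a)|\,e^{(\alpha\cdot a-kf(a))/2},\qquad
p=\frac\alpha k-\nabla f(a),\qquad
\Phi_p(x)=f_a(x)-p\cdot(x-a).
\]
Let $\gamma$ be a path from $a$ to a point $b$, of bounded length and contained in a fixed compact subset of $\Omega$. Integrating $\nabla g_\alpha$ along $\gamma$, we obtain
\begin{equation}\label{eq:mode}
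A_\alpha\leq Ck^m\Bigl(e^{k\Phi_p(b)/2}+e^{k(\max_\gamma\Phi_p-t)/2}\Bigr).
\end{equation}

We choose $\gamma$ according to $p$. Since $\beta(a)<t$, there is a path with $\max_\gamma f_a<t$ and $f_a(b)<0$. For some $\varepsilon>0$, this path satisfies $\max_\gamma\Phi_p\leq t-c$ and $\Phi_p(b)\leq-c$ whenever $|p|\leq\varepsilon$. Next choose $r>0$ such that the closed ball of radius $r$ around $a$ lies in $\Omega$ and $f_a(x)\leq\varepsilon|x-a|/2$ on it. If $|p|>\varepsilon$, we take the segment from $a$ to $b=a+rp/|p|$. On this segment $\Phi_p\leq0$, and $\Phi_p(b)\leq-\varepsilon r/2$. In both cases \eqref{eq:mode} gives
\[
A_\alpha\leq e^{-c_1k}\quad\text{for all } \alpha\in\ZZ^n,
\]
for some $c_1>0$ and all large $k$.

By Parseval's identity and the last bound in \eqref{eq:gbounds}, we also have $\sum_\alpha|\alpha|^2A_\alpha^2\leq Ck^{2m+2}$. Splitting the sum at $|\alpha|=e^{c_1k/n}$, we get
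\[
\sum_\alpha A_\alpha^2\leq Ce^{-c_1k}+Ck^{2m+2}e^{-2c_1k/n}.
\]
The left-hand side is the mean of $|s|^2$ over the torus $R_{\{a\}}$. Since $N_k(t)\leq Ck^n$, the mean of $B_{k,t}$ over this torus tends to $0$. This holds for every $a\in\{\beta<t\}$, and $B_{k,t}\leq Ck^n$. We conclude by Fubini's theorem and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
The construction takes place in a coordinate ball.

\medskip
\noindent\textbf{Step 1: a locally convex function with a shallow well.}

Write $x=(x_1,x_2,x')\in\RR^n$, where $x'$ is absent if $n=2$, and put $y=x_1^2/2-x_2$. Consider the arc $\gamma(\tau)=(\tau,\tau^2/2,0)$, $0\leq\tau\leq1$, and the polynomial
\[
\rho=x_1^2-2x_1^4+24x_1^2y+\Lambda(y^2+|x'|^2).
\]
Along $\gamma$ we have $y=0$, $dy(\dot\gamma)=0$ and $D^2y(\dot\gamma,\dot\gamma)=1$. Hence
\[
D^2\rho(\dot\gamma,\dot\gamma)=(2-24\tau^2)+24\tau^2=2.
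\]
The Hessian of $y^2+|x'|^2$ along $\gamma$ is semipositive with kernel $\RR\dot\gamma$. So for $\Lambda$ large, $D^2\rho$ is positive definite along $\gamma$, and therefore on a bounded open neighborhood $\Omega$ of $\gamma$. On the other hand, $\rho(\gamma(\tau))=\tau^2-2\tau^4$, and
\begin{equation}\label{eq:well}
\rho(0)=0,\qquad\nabla\rho(0)=0,\qquad\max_\gamma\rho=\frac18,\qquad\rho(\gamma(1))=-1.
\end{equation}

\medskip
\noindent\textbf{Step 2: the metric.}

Choose $v\in C_c^\infty(\Omega)$ with $0\leq v\leq t_1$ and $v=t_1$ near $\gamma$, and set
\[
f=t_0\rho+t_1-v\in C^\infty(\RR^n).
\]
The set $R_\Omega$ is relatively compact in $(\CC^*)^n$. After a dilation, it embeds as a relatively compact subset of any given coordinate ball of $X$ over which $L$ is trivial. Choose a smooth metric $h$ on $L$ whose weight on $R_\Omega$ is $f$.

Extend $v$ by zero to $X$. On $R_\Omega$ we have $\theta+dd^cv=t_0\,dd^c\rho>0$, so $v\in\mathcal A_{t_1}$. Let $O$ be a small ball around $0\in\RR^n$. Since $v=t_1$ and $f=t_0\rho$ on $O$, Lemma~\ref{lem:envelope}(3) gives
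\[
R_O\subset D_t\cap X(0)\quad\text{for } 0<t\leq t_1.
\]
By \eqref{eq:well}, $\beta(0)\leq t_0/8$. Shrinking $O$, we may assume that $\beta<t_0$ on $O$.

\medskip
\noindent\textbf{Step 3: the deficit.}

Let $t\in[t_0,t_1]$. By \eqref{eq:offD} and Proposition~\ref{prop:path}, the integral of $B_{k,t}$ over the complement of $D_t\setminus R_O$ is $o(k^n)$. Theorem~\ref{thm:local} and \eqref{eq:realMA} then give
\[
\overline N(t)\leq\int_{D_t}\theta^n-\kappa,\qquad
\kappa=n!\,t_0^n\int_O\det D^2\rho\,dx>0.
\]
The number $\kappa$ does not depend on the coordinate ball. If we carry out Step~2 simultaneously in $J$ disjoint balls, the same argument gives the deficit $J\kappa$. It remains to take $J\geq M/\kappa$.
\end{proof}

\begin{remark}
The metric in Theorem~\ref{thm:failure} can be chosen to agree with any given metric outside an arbitrarily small ball. The hypothesis $n\geq2$ enters only in Step~1: on an interval, a local minimum of a convex function is a global one.
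\end{remark}

\section{Applications}\label{sec:applications}

We begin by showing that on a toric manifold, Proposition~\ref{prop:path} accounts for all the low-energy eigenvalues above $e^{-kt}$, up to $o(k^n)$.

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
The open orbit is a Reinhardt chart with $\Omega=\RR^n$, and its complement has measure zero. Recall that $D^2f\geq0$ on $\{\beta\geq t\}$. By Proposition~\ref{prop:path}, Theorem~\ref{thm:local} and \eqref{eq:realMA},
\[
\limsup_{k\to\infty}k^{-n}N_k(t)\leq\int_{\{\beta\geq t\}}\det D^2f\,dx.
\]
For the opposite inequality we cut off monomials.

\medskip
\noindent\textbf{Step 1: generic slopes.}

The manifold $X$ is covered by finitely many charts with coordinates $w_j=z^{\ell_j}$, where $\ell_1,\ldots,\ell_n$ is a basis of $\ZZ^n$. In such a chart $h$ has a smooth weight of the form $\varphi=f-\ell_0\cdot x$ with $\ell_0\in\ZZ^n$, and
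\[
\nabla f=\ell_0+\sum_{j=1}^nw_j\frac{\partial\varphi}{\partial w_j}\,\ell_j.
\]
Thus $\nabla f$ extends continuously to $X$ and maps the complement of the open orbit into a finite union $Y$ of affine hyperplanes. In particular, $\nabla f:\RR^n\to\RR^n$ is proper over $\RR^n\setminus Y$.

Near a regular value outside $Y$, the preimages of $p$ under $\nabla f$ are finitely many smooth functions $a_i(p)$. The critical values $b_i(p)=f(a_i(p))-p\cdot a_i(p)$ satisfy $\nabla b_i=-a_i$. For $i\neq j$, the level sets of $b_i-b_j$ are therefore hypersurfaces. Combining this with Sard's theorem, we find a Borel set $G\subset\RR^n$ of full measure such that for $p\in G$:
\begin{enumerate}
\item $|\nabla f-p|$ is bounded below by a positive constant outside a compact set;
\item the values of $f(x)-p\cdot x$ at two distinct critical points never differ by $0$ or by $t$.
\end{enumerate}
Put
\[
P=\{a\in\RR^n: D^2f(a)>0,\ \beta(a)\geq t,\ \nabla f(a)\in G\}.
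\]
Since $\nabla f$ is a local diffeomorphism where $D^2f>0$, the integrals of $\det D^2f$ over $P$ and over $\{\beta\geq t\}$ are equal.

\medskip
\noindent\textbf{Step 2: cutoff functions.}

Let $a\in P$, and let $W$ be the component of $\{f_a<t\}$ containing $a$. As $\beta(a)\geq t$, we have $f_a\geq0$ on $W$. By (1), $|\nabla f_a|\geq c$ outside a compact set $K_0$. The unit speed gradient descent from a point of $W$ stays in $W$, so it reaches $K_0$ within time $t/c$. Hence $W$ is bounded.

A zero of $f_a$ in $W$ is a critical point, so (2) implies that $f_a>0$ on $\overline W\setminus\{a\}$. By (2) again, $t$ is a regular value of $f_a$. Thus $\overline W$ is a compact component of the manifold with boundary $\{f_a\leq t\}$. We can therefore choose $\chi\in C_c^\infty(\RR^n)$ with $0\leq\chi\leq1$, equal to $1$ near $\overline W$, such that $f_a>t$ on $\supp\chi\setminus\overline W$.

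Using Taylor's formula near $a$ and compactness elsewhere, we obtain a neighborhood $O_a\subset W\cap\{D^2f>0\}$ of $a$ and $c>0$ such that for all $a'\in O_a$,
\begin{equation}\label{eq:cutoff}
f_{a'}(x)\geq c|x-a'|^2\ \text{ on } \supp\chi,\qquad
f_{a'}\geq t+c\ \text{ on } \supp d\chi.
\end{equation}

\medskip
\noindent\textbf{Step 3: quasimodes.}

Let $K\subset P$ be compact. Cover $K$ by finitely many closed cubes with disjoint interiors, each contained in some $O_a$, and assign to each cube the corresponding cutoff $\chi$. On each cube $f$ is strictly convex, so $\nabla f$ is injective. Let $\Gamma_k$ be the set of interior points $a$ of the cubes with $k\nabla f(a)\in\ZZ^n$. Counting lattice points in the images of the cubes gives
\[
\liminf_{k\to\infty}k^{-n}\#\Gamma_k\geq\int_K\det D^2f\,dx.
\]
For $a\in\Gamma_k$ and $\alpha=k\nabla f(a)$, define a smooth section of $L^k$ by
\[
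s_a=\chi(x)\,z^\alpha e^{(kf(a)-\alpha\cdot a)/2},\qquad\text{so that}\qquad|s_a|^2=\chi^2e^{-kf_a}.
\]

These sections are supported in a fixed compact subset of the open orbit. There we may replace $\omega$ by the flat metric in the coordinates $\zeta$, which changes all norms by bounded factors. For this metric, the sections $s_a$ with different exponents $\alpha$ are orthogonal, and so are the forms $\dbar s_a$. Each exponent occurs at most once in each cube. Distinct points $a,a'$ with the same exponent are at distance at least $c$, because $\nabla f$ is locally injective near the compact union of the cubes. By \eqref{eq:cutoff} and the bound $f_a(x)\leq C|x-a|^2$ on $\supp\chi$,
\[
\|s_a\|^2\geq ck^{-n/2},\qquad
|\langle s_a,s_{a'}\rangle_{L^2}|\leq Ce^{-ck},\qquad
\|\dbar s_a\|^2\leq Ce^{-k(t+c)}.
\]
Consequently, for large $k$ the $s_a$ are linearly independent, and every $s$ in their span satisfies
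\[
\|\dbar s\|^2\leq Ck^{n/2}e^{-k(t+c)}\|s\|^2\leq e^{-kt}\|s\|^2
\]
in the original norms. The min-max principle gives $N_k(t)\geq\#\Gamma_k$. Taking the supremum over $K$ finishes the proof.
\end{proof}

We return to arbitrary $X$ and $(L,h)$. The two bounds of Theorem~\ref{thm:bounds} meet in the limit $t\to0$, where they match Theorem~\ref{thm:classical}.

\begin{corollary}
As $t\to0^+$, all four quantities in Theorem~\ref{thm:bounds} converge to $\int_{X(0)}\theta^n$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:envelope}, it suffices to show that each point of $X(1)$ lies outside $S_t$ for small $t$. Choose coordinates centered at the point with $\varphi_{1\bar1}\leq-2c<0$ on $\{|z|\leq2r\}$. Suppose that $t<cr^2$ and that $v_t(z_0)>0$ for some $|z_0|<r$. Then the maximum of $v_t-c|z-z_0|^2$ over $\{|z-z_0|\leq r\}$ is positive and is attained at an interior point. At that point $v_t>0$, so $\varphi_{1\bar1}+c\geq0$, a contradiction.
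\end{proof}

\begin{example}
The upper bound of Theorem~\ref{thm:bounds} is attained in every dimension by metrics whose curvature is not semipositive. Let $(X_1,L_1)$ and $t$ be as in Theorem~\ref{thm:HSV}, with curvature $\theta_1$ and contact set $D_t^1$. Let $A$ be a positively curved line bundle on a projective manifold $Z$ of dimension $n-1$. Take $X=X_1\times Z$ and $L=L_1\boxtimes A$, with product metrics.

The function $\max_{z\in Z}v_t(\cdot,z)$ belongs to the class $\mathcal A_t$ of $X_1$, so $D_t\subset D_t^1\times Z$. Multiplying eigensections on $X_1$ by holomorphic sections of $A^k$, and using Theorem~\ref{thm:HSV}, we get
\[
\underline N(t)\geq n\int_{D_t^1}\theta_1\cdot\int_Zc_1(A)^{n-1}\geq\int_{D_t}\theta^n.
\]
Hence $\underline N(t)=\overline N(t)=\int_{D_t}\theta^n$.
\end{example}

\begin{thebibliography}{HKN04}

\bibitem[Ber04]{Ber04} Robert Berman, \textit{Bergman kernels and local holomorphic Morse inequalities}, Math. Z. {\bf 248} (2004), no.~2, 325--344.

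\bibitem[Ber09]{Ber09} Robert Berman, \textit{Bergman kernels and equilibrium measures for line bundles over projective manifolds}, Amer. J. Math. {\bf 131} (2009), no.~5, 1485--1524.

\bibitem[Bre56]{Bre56} Hans-Joachim Bremermann, \textit{On the conjecture of the equivalence of the plurisubharmonic functions and the Hartogs functions}, Math. Ann. {\bf 131} (1956), 76--86.

\bibitem[CIL92]{CIL92} Michael G. Crandall, Hitoshi Ishii, and Pierre-Louis Lions, \textit{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. (N.S.) {\bf 27} (1992), no.~1, 1--67.

\bibitem[Dem85]{Dem85} Jean-Pierre Demailly, \textit{Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie}, Ann. Inst. Fourier (Grenoble) {\bf 35} (1985), no.~4, 189--229.

\bibitem[EGZ11]{EGZ11} Philippe Eyssidieux, Vincent Guedj, and Ahmed Zeriahi, \textit{Viscosity solutions to degenerate complex Monge--Amp\`ere equations}, Comm. Pure Appl. Math. {\bf 64} (2011), no.~8, 1059--1094.

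\bibitem[Fin25]{Fin25} Siarhei Finski, \textit{Small eigenvalues of Toeplitz operators, Lebesgue envelopes and Mabuchi geometry}, Preprint (2025).

\bibitem[HKN04]{HKN04} Bernard Helffer, Markus Klein, and Francis Nier, \textit{Quantitative analysis of metastability in reversible diffusion processes via a Witten complex approach}, Mat. Contemp. {\bf 26} (2004), 41--85.

\bibitem[HSV25]{HSV25} Michael Hitrik, Johannes Sj\"ostrand, and Martin Vogel, \textit{Weyl laws for exponentially small singular values of the $\overline\partial$ operator}, Preprint (2025).

\bibitem[HM14]{HM14} Chin-Yu Hsiao and George Marinescu, \textit{Asymptotics of spectral function of lower energy forms and Bergman kernel of semi-positive and big line bundles}, Comm. Anal. Geom. {\bf 22} (2014), no.~1, 1--108.

\bibitem[LNV24]{LNV24} Dorian Le Peutrec, Francis Nier, and Claude Viterbo, \textit{Bar codes of persistent cohomology and Arrhenius law for $p$-forms}, Ast\'erisque {\bf 450} (2024).

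\bibitem[MM07]{MM07} Xiaonan Ma and George Marinescu, \textit{Holomorphic Morse inequalities and Bergman kernels}, Progress in Mathematics, 254, Birkh\"auser, Basel, 2007.

\bibitem[SV24]{SV24} Johannes Sj\"ostrand and Martin Vogel, \textit{Tunneling for the $\overline\partial$-operator}, Vietnam J. Math. {\bf 52} (2024).

\end{thebibliography}

\end{document}
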